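\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Peskun--Tierney ordering for Markov chain and process Monte Carlo:\\ beyond the variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Peskun--Tierney theorem, and its extension by Andrieu and Livingstone to chains that are reversible up to an involution, turn an inequality between Dirichlet forms into an inequality between asymptotic variances. We show that the same hypothesis controls much more of the law of the estimator. For runs of geometric length all exponential moments are ordered exactly, and we identify the loss functions with this property. For runs of fixed length the $L^p$ errors are ordered for every $p\in[2,\infty]$, up to a single absolute constant; no such comparison holds for $p<2$. Neither result needs ergodicity or a spectral gap. Both extend to continuous time, where a common core replaces the interpolation assumptions previously required.
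\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) algorithm estimates the mean of a function $f$ under a distribution $\mu$ by $S_n/n$, where $S_n:=\sum_{k=0}^{n-1}f(Z_k)$ and $\{Z_k\}$ is a $\mu$-invariant Markov chain. The main tool for choosing between two such chains is the theorem of Peskun and its extensions \cite{Pes,CPS,Tie}: among reversible chains, a larger Dirichlet form gives a smaller asymptotic variance. Andrieu and Livingstone \cite{AL} extended this to chains that are reversible only up to an involution $Q$, typically the reversal of a velocity. Their class contains lifted Metropolis--Hastings algorithms and piecewise deterministic samplers, and their hypothesis defines an order on it which we write $P_1\succeq P_2$. As a simple instance, let $P_1$ move on $\mathbb{Z}$ in a fixed direction until a proposal is rejected and then turn back, and let $P_2=(1-\alpha)P_1+\alpha Q$ also turn back at random times.

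The variance does not determine higher moments, nor the probability of a large error after a given number of steps. Later work has weakened the order in various ways while keeping the variance as the criterion \cite{GM1,GM2,HM}. Large deviation rates and hitting times have been compared when the inferior process is reversible \cite{RBS,HM18,CW}, and large deviation rates have been studied for the one-dimensional Zig-Zag process \cite{BNS,AN}. There are also many moment and concentration inequalities for a single chain in terms of its spectral gap or mixing time \cite{LP,NRR,DMN}, but these do not compare two given chains on a given function.

We prove two comparisons under the sole assumption $P_1\succeq P_2$, for stationary chains and for $f$ invariant under $Q$. The first, in Subsection \ref{ss:exp}, is that for an independent geometric time $N$,
\[
\E_1\exp(S_N)\le\E_2\exp(S_N).
\]
The main theorem of \cite{AL} is the second order term of this inequality and of a companion for functions that change sign under $Q$. The second comparison is our main result. In Subsection \ref{ss:mom} we show that there is an absolute constant $C$ such that for all $n\ge1$ and $p\in[2,\infty]$,
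\[
\|S_n\|_{p,1}\le C\max_{k\le n}\|S_k\|_{p,2}.
\]
Since $C$ does not depend on $p$, Hoeffding and Bernstein inequalities pass from $P_2$ to $P_1$. To our knowledge this is new even for reversible chains on a finite space. Section \ref{s:ex} shows that the range of $p$, the maximum and the constant are all needed, and gives applications. Section \ref{s:ct} treats continuous time, and Section \ref{s:zz} applies the result to the Zig-Zag process.

We use the following notation. Let $(E,\mathscr{E},\mu)$ be a probability space and $\xi$ a measurable involution of $E$ preserving $\mu$, and set $Qf:=f\circ\xi$ and $\Pi_\pm:=(\Id\pm Q)/2$. A function is \emph{even} if $Qf=f$ and \emph{odd} if $Qf=-f$. We write $\ip fg:=\mu(\bar fg)$ and $\|f\|_p$ for the norm of $L^p(\mu)$. Functions are measurable, pointwise statements hold almost everywhere, and a function is identified with the operator of multiplication by it. For the chain with kernel $P_i$, $\E_i$ refers to $Z_0\sim\mu$, $\E_{i,z}$ to $Z_0=z$, and $\|X\|_{p,i}:=(\E_i|X|^p)^{1/p}$. We put $\mathcal F_k:=\sigma(Z_0,\dots,Z_k)$. On $E^2$ we use $(g\otimes h)(x,x'):=g(x)h(x')$, $(g\oplus h)(x,x'):=g(x)+h(x')$ and $G^\top(x,x'):=G(x',x)$.

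\section{Discrete time scenario -- general results}

\subsection{The order}

\begin{defn}
A $\mu$-invariant Markov kernel $P$ is \emph{$(\mu,Q)$-reversible} if $QP$ is self-adjoint on $L^2(\mu)$. For two such kernels we write $P_1\succeq P_2$ if
\begin{equation}\label{eq:order}
\ip{Qg}{P_1g}\le\ip{Qg}{P_2g}\qquad\text{for all }g\in L^2(\mu).
\end{equation}
\end{defn}

With $\mathcal E(g,P):=\ip g{(\Id-P)g}$, condition \eqref{eq:order} reads $\mathcal E(g,QP_1)\ge\mathcal E(g,QP_2)$, the hypothesis of \cite{AL}. For $Q=\Id$ it is the hypothesis of \cite{CPS,Tie}. For a stationary $(\mu,Q)$-reversible chain, $(Z_0,\dots,Z_n)$ and $(\xi Z_n,\dots,\xi Z_0)$ have the same law. For $\lambda\in[0,1)$ and real centred $f\in L^2(\mu)$ let ${\rm var}_\lambda(f,P):=\|f\|_2^2+2\sum_{k\ge1}\lambda^k\ip f{P^kf}$.

\begin{thm}[{Andrieu and Livingstone \cite[Section 2.2]{AL}}]\label{t:AL}
If $P_1\succeq P_2$ then ${\rm var}_\lambda(f,P_1)\le{\rm var}_\lambda(f,P_2)$ for even $f$, and the opposite inequality holds for odd $f$.
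\end{thm}

The proof in \cite{AL} differentiates along a path joining $P_1$ to $P_2$. We use a saddle point instead, in the spirit of the variational principles of \cite{Doy,GL,HM}. This also covers unbounded operators.

\begin{lem}\label{l:saddle}
For $i\in\{1,2\}$ let $A_i$ be a densely defined operator on complex $L^2(\mu)$ with a bounded inverse, such that $QA_i$ is symmetric and ${\rm Re}\ip g{A_ig}\ge0$ on its domain. Assume that $A_1,A_2$ have a common core $\mathcal A$ with $Q\mathcal A\subset\mathcal A$, on which $\ip{Qg}{A_1g}\ge\ip{Qg}{A_2g}$. Then $\ip{Qa}{A_1^{-1}a}\le\ip{Qa}{A_2^{-1}a}$ for all $a\in L^2(\mu)$.
\end{lem}

\begin{proof}
Let $\Psi_i(g):=2{\rm Re}\ip{Qa}g-\ip{Qg}{A_ig}$, so that $\Psi_1\le\Psi_2$ on $\mathcal A$. For $g,\delta\in\mathcal A$,
\[
\Psi_i(g+\delta)=\Psi_i(g)+2{\rm Re}\ip{a-A_ig}{Q\delta}-\ip{Q\delta}{A_i\delta}.
\]
Here $\ip{Q\delta}{A_i\delta}$ is nonnegative for even $\delta$ and nonpositive for odd $\delta$. Choose $g_{i,k}\in\mathcal A$ with $g_{i,k}\to A_i^{-1}a$ and $A_ig_{i,k}\to a$. Then $\Psi_i(g_{i,k})\to\ip{Qa}{A_i^{-1}a}$. Put $g_k:=\Pi_+g_{1,k}+\Pi_-g_{2,k}\in\mathcal A$. The difference $g_k-g_{1,k}$ is odd, $g_k-g_{2,k}$ is even, and both are bounded in norm. Hence
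\[
\Psi_1(g_{1,k})-o(1)\le\Psi_1(g_k)\le\Psi_2(g_k)\le\Psi_2(g_{2,k})+o(1).\qedhere
\]
\end{proof}

\subsection{Ordering of exponential moments}\label{ss:exp}

Let $N$ be independent of the chain, with $\Pb(N=n)=(1-\lambda)\lambda^{n-1}$ for $n\ge1$, where $\lambda\in(0,1)$.

\begin{thm}\label{t:exp}
Assume $P_1\succeq P_2$.
\begin{enumerate}
\item For every even $f\colon E\to[-\infty,\infty)$ and every $t>0$,
\[
\sum_{n\ge1}t^n\,\E_1e^{S_n}\le\sum_{n\ge1}t^n\,\E_2e^{S_n}\qquad\text{in }[0,\infty].
\]
In particular $\E_1e^{S_N}\le\E_2e^{S_N}$.
\item For every odd $f\colon E\to\mathbb R$, $\E_1\cos S_N\le\E_2\cos S_N$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:ld}
Assume $P_1\succeq P_2$. For even $f$ the quantities $\Lambda_i(f):=\limsup_n n^{-1}\log\E_ie^{S_n}$ satisfy $\Lambda_1(f)\le\Lambda_2(f)$. If $\xi A=A$ and $\tau_A:=\inf\{k\ge0:Z_k\in A\}$, then $\E_1\tau_A\le\E_2\tau_A$.
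\end{cor}

\begin{proof}
For the first claim compare radii of convergence. For the second take $t=1$, $f=-\infty$ on $A$ and $f=0$ elsewhere.
\end{proof}

\begin{rem}\label{r:var}
For centred $f$ we have $\E_iS_N^2={\rm var}_\lambda(f,P_i)/(1-\lambda)$. Applying Theorem \ref{t:exp} to $\theta f$ and letting $\theta\to0$ gives both parts of Theorem \ref{t:AL} for bounded $f$, and hence by continuity on $L^2(\mu)$.
\end{rem}

Lemma \ref{l:saddle} does not apply directly, because the weighted kernels below need not be contractions or even bounded. We correct this with the odd part of a Doob transform.

\begin{lem}\label{l:series}
Let $P_1,P_2$ be nonnegative kernels, bounded on $L^2(\mu)$, such that $QP_1,QP_2$ are self-adjoint and \eqref{eq:order} holds. Let $W\ge0$ and $a>0$ be finite even functions and $K_i:=WP_iW$. Then
$\sum_{n\ge0}\ip a{K_1^na}\le\sum_{n\ge0}\ip a{K_2^na}$.
\end{lem}

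\begin{proof}
Let $h:=\sum_{n\ge0}K_2^na$. We may assume $\mu(ah)<\infty$, so that $a\le h<\infty$ and $K_2h\le h$. Define the odd function $\psi:=\frac12\log(h/Qh)$, and set $\tilde K_i:=e^{-\psi}K_ie^{\psi}$ and $\tilde a:=e^{-\psi}a$. Then
\[
\ip{Q\tilde a}{\tilde K_i^n\tilde a}=\ip a{K_i^na},\qquad\|\tilde a\|_2^2=\mu(a^2Qh/h)\le\mu(a\,Qh)<\infty.
\]
With $\tilde W:=We^\psi$ we have $\ip{Qg}{\tilde K_ig'}=\ip{Q(\tilde Wg)}{P_i(\tilde Wg')}$. Thus the adjoint of the kernel $\tilde K_i$ is $Q\tilde K_iQ$. Moreover $\tilde K_1,\tilde K_2$ satisfy \eqref{eq:order} when $\tilde Wg\in L^2(\mu)$, and by monotone convergence for all $g\ge0$.

The even function $\rho:=(h\,Qh)^{1/2}=e^{-\psi}h$ satisfies $\tilde K_2\rho\le\rho$, and therefore also $Q\tilde K_2Q\rho\le\rho$. By Schur's test $\tilde K_2$ is a contraction. Hence
\begin{equation}\label{eq:even}
\ip g{\tilde K_1g}\le\ip g{\tilde K_2g}\le\|g\|_2^2\qquad\text{for even }g\ge0.
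\end{equation}
Taking $g=\max\{|u|,Q|u|,|u'|,Q|u'|\}$ bounds $\ip u{\tilde K_1u'}$, so $\tilde K_1$ is bounded. By density \eqref{eq:order} holds for $\tilde K_1,\tilde K_2$ on all of $L^2(\mu)$.

For complex $g$ write $|g|=u+v$ with $u$ even and $v$ odd. Since $\tilde K_1^*=Q\tilde K_1Q$, we have $\ip u{\tilde K_1v}+\ip v{\tilde K_1u}=0$. As $|v|$ is even, \eqref{eq:even} gives
\[
|\ip g{\tilde K_1g}|\le\ip{|g|}{\tilde K_1|g|}\le\ip u{\tilde K_1u}+\ip{|v|}{\tilde K_1|v|}\le\|g\|_2^2.
\]
So $\tilde K_1$ has numerical radius, and hence spectral radius, at most one. Apply Lemma \ref{l:saddle} to $A_i=\Id-s\tilde K_i$ and $\tilde a$ for $s\in(0,1)$, expand the inverses and let $s\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
For the first part use Lemma \ref{l:series} with $W=t^{1/2}e^{f/2}$ and $a=W+\I\{W=0\}$. Then $\ip a{K_i^na}=t^{n+1}\E_ie^{S_{n+1}}$, apart from an extra term $\mu(W=0)$ when $n=0$.

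For the second part let $W=e^{{\rm i}f/2}$, so that $QW=\bar W$ and $\ip{Qg}{WP_iWg'}=\ip{Q(Wg)}{P_i(Wg')}$. Lemma \ref{l:saddle} applies to $A_i=\Id-\lambda WP_iW$, and $(1-\lambda)\ip{QW}{A_i^{-1}W}=\E_ie^{{\rm i}S_N}$.
\end{proof}

Mixtures of exponentials turn out to be the only losses that are ordered exactly. In particular $S_N$ is not ordered in the convex order.

\begin{prop}\label{p:loss}
Let $\Phi\colon\mathbb R\to[0,\infty)$ be $C^2$ and of at most exponential growth. The following are equivalent:
\begin{enumerate}
\item $\E_1\Phi(S_N)\le\E_2\Phi(S_N)$ for all pairs $P_1\succeq P_2$ on any space, all bounded even $f$ and all $\lambda$;
\item $\Phi''(s)=\int e^{\theta s}\varpi({\rm d}\theta)$ for some nonnegative measure $\varpi$ on $\mathbb R$.
\end{enumerate}
\end{prop}

\begin{proof}
Under 2, $\Phi(s)=\Phi(0)+\Phi'(0)s+\int\theta^{-2}(e^{\theta s}-1-\theta s)\varpi({\rm d}\theta)$, where the integrand is $s^2/2$ at $\theta=0$. Since $\E_1S_N=\E_2S_N$, statement 1 follows from Theorem \ref{t:exp} and Remark \ref{r:var} by Tonelli's theorem.

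Conversely, let $s_1,\dots,s_r$ and $c_1,\dots,c_r$ be real numbers with $\sum_jc_j=0$. On $\{1,\dots,r\}$ take $\mu$ uniform, $Q=\Id$, $f(j)=s_j$, $P_2(j,l)=1/r$ and $P_1(j,l)=1/r-\epsilon c_jc_l$ with $\epsilon>0$ small. Then $P_1\succeq P_2$ and
\begin{equation}\label{eq:two}
\E_2\Phi(S_2)-\E_1\Phi(S_2)=\frac\epsilon r\sum_{j,l}c_jc_l\Phi(s_j+s_l).
\end{equation}
Letting $\lambda\downarrow0$ in 1 shows that this sum is nonnegative. Passing to difference quotients gives $\sum_{j,l}c_jc_l\Phi''(s_j+s_l)\ge0$ for arbitrary $c_j$. By the Bernstein--Widder theorem \cite[Chapter VI]{Wid}, a continuous function with this property is the two-sided Laplace transform of a nonnegative measure.
\end{proof}

\subsection{Ordering of moments at a fixed sample size}\label{ss:mom}

By Proposition \ref{p:loss}, the loss $|s|^p$ is not ordered exactly for any $p>2$. Our main result is that it is ordered up to a constant, and that the sample size need not be random.

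\begin{thm}\label{t:mom}
There is an absolute constant $C$ with the following property. Assume either that $P_1\succeq P_2$, or that $Q=\Id$, $P_2$ is $\mu$-reversible and $P_1$ is any $\mu$-invariant kernel satisfying \eqref{eq:order}. Then for every even $f\colon E\to\mathbb R$, every $n\ge1$ and every $p\in[2,\infty]$,
\[
\|S_n\|_{p,1}\le C\max_{k\le n}\|S_k\|_{p,2}.
\]
\end{thm}

\begin{cor}\label{c:conc}
In the same setting, suppose that for some $a,b\ge0$ we have $\Pb_2(|S_k|>a\sqrt t+bt)\le2e^{-t}$ for all $k\le n$ and $t>0$. Then $\Pb_1(|S_n|>C'(a\sqrt t+bt))\le2e^{-t}$ for all $t>0$, with $C'$ an absolute constant.
\end{cor}

\begin{proof}
The assumption bounds $\|S_k\|_{p,2}$ by an absolute multiple of $a\sqrt p+bp$. For $t>\log2$ use Theorem \ref{t:mom} and Markov's inequality with $p=t\vee2$.
\end{proof}

We prove Theorem \ref{t:mom} by reducing it to a problem about a single transition. Let $m_i$ be the symmetrisation of the law of $(\xi Z_0,Z_1)$ under $\Pb_i$. That law is already symmetric when $P_i$ is $(\mu,Q)$-reversible. Both $m_i$ have marginals $\mu$, and \eqref{eq:order} says that
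\[
D(g,h):=(m_2-m_1)(g\otimes h)
\]
is a positive semidefinite form with $D(1,\cdot)=0$. The key observation is that $D(g,g)\le m_2(g\otimes g)$ for $g\ge0$. It allows truncated exponentials to be compared, although truncation destroys their product structure.

\begin{lem}\label{l:edge}
Let $w\colon E\to\mathbb R$, $F:=w\oplus w$ and $R>0$. There is a symmetric set $\Gamma$ with $\{|F|<R\}\subset\Gamma\subset\{|F|\le2R\}$ such that, with $\epsilon:=m_2(\Gamma^c)$, we have $m_1(\Gamma^c)\le10\epsilon$ and, for all $\theta\ge0$ and all functions $0\le\rho\le1$,
\[
\int_\Gamma\rho\otimes\rho\;e^{\theta F}\dd m_1\le\int_\Gamma\rho\otimes\rho\;e^{\theta F}\dd m_2+3e^{3\theta R}\epsilon.
\]
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $I_j:=\{j-\frac12\le w/R<j+\frac12\}$, with indicator $1_j$, and let $\Gamma:=\bigcup_{|j+l|\le1}I_j\times I_l$. The inclusions are clear. Put $\epsilon_j:=m_2(I_j\times I_j)$. If $0\le g\le1_j$ then $D(g,g)\le\epsilon_j$.

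The sets $A_\pm:=\bigcup_{\pm j>0}I_j$ satisfy $A_\pm\times A_\pm\subset\Gamma^c$. Hence $\sum_{j\ne0}\epsilon_j\le\epsilon$. Since $1_0=1-1_{A_+}-1_{A_-}$, we also have
\[
D(1_0,1_0)\le2D(1_{A_+},1_{A_+})+2D(1_{A_-},1_{A_-})\le2\epsilon.
\]
Thus $\sum_jD(1_j,1_j)\le3\epsilon$. Each index $j$ is paired with three indices $l$ in $\Gamma$, so the Cauchy--Schwarz inequality gives $|(m_2-m_1)(\Gamma)|\le9\epsilon$. This proves the first claim.

Let $g_j:=\rho e^{\theta w}1_j$. For $j,l\neq0$ we have $|D(g_j,g_l)|\le e^{\theta R(j+l+1)}(\epsilon_j\epsilon_l)^{1/2}$. We need a lower bound on $\sum_{|j+l|\le1}D(g_j,g_l)$, and we know that $\sum_{|j|,|l|\le1}D(g_j,g_l)\ge0$. The two index sets differ by $(1,1)$, $(-1,-1)$ and the pairs with $|j+l|\le1$ and $|j|\vee|l|\ge2$. All these pairs have $j,l\ne0$ and $j+l\le2$, and each $j$ is paired with at most three $l$. So the two sums differ by at most $3e^{3\theta R}\epsilon$.
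\end{proof}

From now on fix $n$, $p\in[2,\infty)$ and an even $f$ with $\sigma:=\max_{k\le n}\|S_k\|_{p,2}\in(0,\infty)$. We use the averaged martingale approximation of \cite{WW} and symmetrise it in time as in \cite{LZ}. Let $u_k:=\sum_{l<k}P_2^lf$, so that $\|u_k\|_p\le\sigma$ for $k\le n$. Put
\[
g:=\frac1n\sum_{k=1}^nu_k,\qquad r:=\frac1nP_2u_n,\qquad w:=\tfrac12(g-QP_2g),\qquad\Delta(x,x'):=g(x')-P_2g(\xi x).
\]
Then $f=g-P_2g+r$, $w+Qw=f-\Pi_+r$ and $F:=w\oplus w=\frac12(\Delta+\Delta^\top)$. Each of $\|g\|_p$, $\|w\|_p$ and $n\|r\|_p$ is at most $\sigma$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{k=0}^{n-1}F(\xi Z_k,Z_{k+1})=S_n-\sum_{k=0}^{n-1}\Pi_+r(Z_k)+w(Z_n)-w(Z_0)
\end{equation}
satisfies $\|\Sigma-S_n\|_{p,1}\le3\sigma$. Under $\Pb_2$ the process
\[
M_k:=\sum_{l<k}\Delta(\xi Z_l,Z_{l+1})=S_k-\sum_{l<k}r(Z_l)+g(Z_k)-g(Z_0)
\]
is a martingale with $\|M_n\|_{p,2}\le4\sigma$. Let $M_k^*:=\max_{l\le k}|M_l|$ and
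\[
\gamma(z):=\E_{2,z}M_1^2,\qquad U(z):=\big(\E_{2,z}(M_n^*)^{p/2}\big)^{2/p},\qquad\delta(R):=m_2(|\Delta|\ge R).
\]

\begin{lem}\label{l:mart}
There is an absolute constant $C_0$ such that $n\,m_2(|\Delta|^p)+n\,\mu(\gamma U^{p-2})\le(C_0\sigma)^p$.
\end{lem}

\begin{proof}
By Doob's inequality and stationarity, $\|M_n^*\|_{p,2}\le8\sigma$ and $\|M_{2n}^*\|_{p,2}\le16\sigma$. For $k<n$ we have $U(Z_k)^{p/2}\le\E_2[(2M_{2n}^*)^{p/2}\mid\mathcal F_k]$. Doob's $L^2$ inequality then shows that $V:=2M_n^*\vee\max_{k<n}U(Z_k)$ satisfies $\|V\|_{p,2}\le80\sigma$. With $[M]_n:=\sum_{k<n}(M_{k+1}-M_k)^2$, the quantity to be bounded is at most $2\E_2([M]_nV^{p-2})$. H\"older's inequality and Burkholder's inequality $\|[M]_n^{1/2}\|_{p,2}\le(p-1)\|M_n\|_{p,2}$ \cite{Bur} bound this by $2(p-1)^2(80\sigma)^p$.
\end{proof}

The next lemma gives an exponential bound for $m_1$ at each scale $R$, with errors expressed in terms of $P_2$.

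\begin{lem}\label{l:scale}
Let $R>0$, $\theta:=p/R$ and $J:=1+e^p\theta^2\gamma\,\I\{R<e^6U\}$, and let $\Gamma$ be as in Lemma \ref{l:edge}. Then $m_1(\Gamma^c)\le20\delta(R)$. There is an odd function $b$ with $|b|\le p$ such that $s:=\theta F+b\oplus b-2p/n$ satisfies, for every bounded $\rho\ge0$,
\[
\int_\Gamma\rho\otimes\rho\;e^s\dd m_1\le\mu(\rho^2\,QJ)+8e^{5p}\|\rho\|_\infty^2\,\delta(R).
\]
\end{lem}

\begin{proof}
The set $G:=\{|\Delta|\vee|\Delta^\top|<R\}$ is contained in $\Gamma$, and $m_2(G^c)\le2\delta(R)$. Lemma \ref{l:edge} gives the first claim.

Write $\bar M:=M_1\wedge R$ and define
\[
h_0:=1,\qquad\hat h_{k+1}(z):=\E_{2,z}\big[e^{\theta\bar M}h_k(Z_1)\big],\qquad h_{k+1}:=(\hat h_{k+1}\vee1)\wedge e^{2p}.
\]
For $t\le R$ let $\pi_k(z,t):=\Pb_{2,z}(t+\max_{0\le l\le k}M_l>R)$. We claim that $e^{\theta t}h_k(z)$ and, for $k\geq1$, $e^{\theta t}\hat h_k(z)$ are at most $e^p+e^{4p}\pi_k(z,t)$. This is true for $h_0$. If it holds for $h_k$, then $e^{\theta(t+\bar M)}h_k(Z_1)$ is at most $e^p+e^{4p}\pi_k(Z_1,t+M_1)$ when $t+M_1\le R$, and at most $e^{4p}$ otherwise. Taking expectations gives the claim for $\hat h_{k+1}$, and hence for $h_{k+1}\le\hat h_{k+1}\vee1$.

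Suppose that $\hat h_k(z)>e^{2p}$ for some $k\le n$. Taking $t=0$ gives $e^{-3p}<\Pb_{2,z}(M_n^*>R)\le(U(z)/R)^{p/2}$, so $R<e^6U(z)$. Also $e^{\theta(t\wedge R)}\le1+\theta t+e^p\theta^2t^2$ for all real $t$, so that always $\hat h_k\le e^{2p}(1+e^p\theta^2\gamma)$. These two facts show that $\hat h_k\le Jh_k$ for $1\le k\le n$.

Let $c:=n^{-1}\sum_{k<n}\log h_k$, which takes values in $[0,2p]$. By H\"older's inequality,
\[
\E_{2,z}\,e^{\theta\bar M+c(Z_1)}\le\prod_{k=1}^n\hat h_k(z)^{1/n}\le J(z)\,e^{c(z)+2p/n}.
\]
Thus $\ell(x,x'):=\theta(\Delta(x,x')\wedge R)+c(x')-c(\xi x)-2p/n$ satisfies $\int e^{\ell(x,x')}P_2(\xi x,{\rm d}x')\le QJ(x)$. Take $b:=\Pi_-c$. On $G$ we have $s=\frac12(\ell+\ell^\top)$, so $\rho(x)\rho(x')e^s\le\frac12\rho(x)^2e^\ell+\frac12\rho(x')^2e^{\ell^\top}$ there. On $\Gamma$ we have $s\le4p$. Therefore
\[
\int_\Gamma\rho\otimes\rho\;e^s\dd m_2\le\mu(\rho^2QJ)+2e^{4p}\|\rho\|_\infty^2\delta(R).
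\]
Lemma \ref{l:edge}, applied to a multiple of $\rho e^b$, replaces $m_2$ by $m_1$ at a cost of at most $6e^{5p}\|\rho\|_\infty^2\delta(R)$.
\end{proof}

We now turn to $P_1$. Let $q:=p/(p-1)\in(1,2]$, and for $t,t'\ge0$ define the Bregman divergence
\[
B(t',t):=t'^q-t^q-qt^{q-1}(t'-t)=q(q-1)\int_0^1\frac{(1-v)(t'-t)^2}{((1-v)t+vt')^{2-q}}\dd v.
\]
The integral form shows that $B$ is jointly convex.

\begin{lem}\label{l:dual}
There is a symmetric function $y\ge0$ on $E^2$, with conditional mean $\phi(x)$ given $x$ under $m_1$, such that
\[
\|\Sigma_+\|_{p,1}=n\,m_1(Fy),\qquad m_1(y^q)\le1,\qquad\int B(y,\phi(x))\dd m_1\le\frac3n,\qquad\|\phi-Q\phi\|_q\le\frac2n.
\]
\end{lem}

\begin{proof}
We may assume $\Sigma_+\neq0$. Let $Y:=(\Sigma_+/\|\Sigma_+\|_{p,1})^{p-1}$, so that $\E_1Y^q=1$ and $\E_1Y\Sigma=\|\Sigma_+\|_{p,1}$. Define
\[
Y_k:=\E_1[Y\mid\mathcal F_k],\qquad y_k(\xi Z_k,Z_{k+1}):=\E_1[Y\mid Z_k,Z_{k+1}],\qquad\phi_k(Z_k):=\E_1[Y\mid Z_k].
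\]
Put $\bar y:=n^{-1}\sum_{k<n}y_k$, $\phi^-:=n^{-1}\sum_{k=0}^{n-1}\phi_k$ and $\phi^+:=n^{-1}\sum_{k=1}^n\phi_k$. Let $m$ be the law of $(\xi Z_0,Z_1)$ under $\Pb_1$. The marginals of the measure $\bar y\,m$ have densities $Q\phi^-$ and $\phi^+$.

By the Markov property, the conditional mean of $(Y_{k+1},Y_k)$ given $(Z_k,Z_{k+1})$ is $(y_k(\xi Z_k,Z_{k+1}),\phi_k(Z_k))$. Two uses of the convexity of $B$ give
\[
m(\bar y^q)-\|\phi^-\|_q^q=\int B(\bar y,Q\phi^-(x))\dd m\le\frac1n\sum_{k<n}\E_1B(Y_{k+1},Y_k)=\frac1n\sum_{k<n}\E_1(Y_{k+1}^q-Y_k^q)\le\frac1n.
\]
Let $y$ be the density with respect to $m_1$ of the symmetrisation of $\bar y\,m$. Then $\E_1Y\Sigma=n\,m_1(Fy)$ and $\phi=\frac12(Q\phi^-+\phi^+)$. Jensen's inequality gives $m_1(y^q)\le m(\bar y^q)\le1$.

Note that $\|\phi^+-\phi^-\|_q\le2/n$. If $P_1$ is $(\mu,Q)$-reversible, then $\Sigma$ is invariant under reversal of the path, so $Q\phi_k=\phi_{n-k}$. This gives $\phi=\phi^+$ and $Q\phi=\phi^-$. If $Q=\Id$, then $\phi=\frac12(\phi^-+\phi^+)$. In both cases $\|\phi-Q\phi\|_q\le2/n$ and $\|Q\phi-\phi^-\|_q\le1/n$. Finally,
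\[
\int B(y,\phi(x))\dd m_1=m_1(y^q)-\|\phi\|_q^q\le\frac1n+\|\phi^-\|_q^q-\|Q\phi\|_q^q\le\frac{1+q}n.\qedhere
\]
\end{proof}

It remains to cut $y$ into layers and to treat each layer at its own scale. For $T>0$ and $t,a,a'\ge0$ set
\[
R:=T^{q-1},\qquad\beta_T(t):=T\min\{(t/T)^{2q-1},T/t\}\le T,\qquad\nu({\rm d}T):=\frac2p\frac{{\rm d}T}T,
\]
\[
\eta_T(t',t):=\beta_T(t')-\beta_T(t)-\beta_T'(t)(t'-t),\qquad H(a,a'):=\sup_{|s|\le6p}\{sa-a'(e^s-1)\}.
\]
Derivatives are taken from the right. The following elementary estimates are proved in Appendix \ref{a:layers}.

\begin{lem}\label{l:layers}
For all $t,t',a,a'\ge0$ and $v>0$,
\begin{enumerate}
\item[(a)] $\int\beta_T(t)\dd\nu=t$ and $\int R\beta_T(t)\dd\nu\le2t^q$;
\item[(b)] $\int R|\beta_T(t')-\beta_T(t)|\dd\nu\le6|t'^q-t^q|$;
\item[(c)] $\int R|\eta_T(t',t)|\dd\nu\le22B(t',t)$;
\item[(d)] $\int R\,H(\beta_T(t'),\beta_T(t))\dd\nu\le72p\,B(t',t)$;
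\item[(e)] $\int_{R\le v}R^{-1}\beta_T(t)\dd\nu\le2v^{p-2}$ and $\int_{R\le v}T\dd\nu\le v^{p-1}$;
\item[(f)] $(\sqrt a-\sqrt{a'})^2\le4H(a,a')$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:mom}]
The cases $\sigma\in\{0,\infty\}$ are trivial, and $p=\infty$ follows by letting $p\to\infty$. So we work in the setting above. Fix $T$, and take $\theta,\Gamma,J,b,s$ from Lemma \ref{l:scale} with $R=T^{q-1}$. Put
\[
A:=\beta_T(y),\qquad\rho:=\beta_T(\phi)^{1/2},\qquad\mathcal H_T:=\int H(A,\rho(x)^2)\dd m_1.
\]
We estimate $m_1(FA)$ through the identity $\theta F=s-b\oplus b+2p/n$.

On $\Gamma$ we have $|s|\le6p$, so $sA\le\rho\otimes\rho\,(e^s-1)+H(A,\rho\otimes\rho)$. The function $H$ is nonnegative and convex in its second argument, and $\rho(x)\rho(x')$ lies between $\rho(x)^2$ and $\rho(x')^2$. By symmetry of $A$ and $m_1$ it follows that $\int H(A,\rho\otimes\rho)\dd m_1\le2\mathcal H_T$. By (f),
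\[
\mu(\rho^2)-\int_\Gamma\rho\otimes\rho\dd m_1\le\frac12\int(\rho(x)-\rho(x'))^2\dd m_1+T\,m_1(\Gamma^c)\le8\mathcal H_T+20T\delta(R).
\]
Lemma \ref{l:scale} therefore gives
\[
\int_\Gamma sA\dd m_1\le10\mathcal H_T+\mu\big(\rho^2Q(J-1)\big)+9e^{5p}T\delta(R).
\]
Off $\Gamma$ we have $|F|\ge R$, so $sA\le3\theta T|F|$. Next, $y-\phi(x)$ has conditional mean zero given $x$, and $b$ is odd. Hence
\[
\int(b\oplus b)A\dd m_1=2\int b(x)\,\eta_T(y,\phi(x))\dd m_1+\mu\big(b\,[\beta_T(\phi)-\beta_T(Q\phi)]\big).
\]
Adding these estimates, using $|b|\le p$ and dividing by $\theta=p/R$, we obtain
\begin{align*}
m_1\big(F\beta_T(y)\big)\le{}&\frac{10R}p\mathcal H_T+2R\int|\eta_T(y,\phi(x))|\dd m_1+R\,\|\beta_T(\phi)-\beta_T(Q\phi)\|_1+\frac{2R}nm_1(\beta_T(y))\\
&+\frac{pe^p}R\,\mu\big(\beta_T(\phi)\,Q[\gamma\,\I\{R<e^6U\}]\big)+9e^{5p}RT\delta(R)+3T\,m_1\big(|F|\,\I\{|F|\ge R\}\big).
\end{align*}

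Now integrate with respect to $\nu$. By (a) the left-hand side becomes $m_1(Fy)$. By Lemma \ref{l:dual} and (d), (c), (b), (a) respectively, the four terms on the first line contribute at most $2160/n$, $132/n$, $48/n$ and $4/n$. For the third we used $\|\phi^q-Q\phi^q\|_1\le2q\|\phi-Q\phi\|_q$. By (e) the second line contributes at most
\[
2pe^{7p}\mu(\gamma U^{p-2})+9e^{5p}m_2(|\Delta|^p)+3m_1(|F|^p).
\]
Lemma \ref{l:edge} gives $m_1(|F|>2R)\le10\,m_2(|F|\ge R)$ for every $R$, and so $m_1(|F|^p)\le10\cdot2^pm_2(|\Delta|^p)$. With Lemma \ref{l:mart} we conclude that
\[
\|\Sigma_+\|_{p,1}\le2344+(C_1\sigma)^p
\]
for an absolute constant $C_1$. Since $\Sigma$ is linear in $f$, we may apply this to $\pm f/(C_1\sigma)$, which gives $\|\Sigma\|_{p,1}\le4690\,C_1\sigma$. The theorem follows from \eqref{eq:Sigma}.
\end{proof}

\section{Discrete time scenario: examples}\label{s:ex}

\subsection{Limits of the comparison}

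The following examples show that the form of Theorem \ref{t:mom} cannot be improved, apart from the value of $C$.

\begin{example}[The range of $p$]
Let $E=\{-1,0,1\}$, $\mu(\pm1)=\kappa/2$, $Q=\Id$ and $f(z)=z$. Let $P_1$ draw independently from $\mu$. Let $P_2$ stay at $0$, and draw uniformly from $\{\pm1\}$ when started there. These kernels are nested orthogonal projections, so $P_1\succeq P_2$. For $0<p<2$ we have $\max_{k\le n}\|S_k\|_{p,2}\le\kappa^{1/p}\sqrt n$. By the central limit theorem, $\|S_n\|_{p,1}\sim c_p\sqrt{\kappa n}$ as $n\to\infty$, with $c_p>0$. Letting $\kappa\to0$ shows that no constant works, even one depending on $p$.
\end{example}

\begin{example}[The maximum over $k$]
Let $\mu$ be uniform on $\{1,2\}\times\{+,-\}$, let $\xi$ change the sign, and let $f(x,v)=(-1)^x$. Let $P_2$ be the cycle $(1,+)\to(2,+)\to(2,-)\to(1,-)\to(1,+)$. Let $P_1$ agree with $P_2$, except that from $(2,+)$ and from $(1,-)$ it moves to a uniform point of $\{(1,+),(2,-)\}$. The kernel $QP_2$ fixes these last two points and $QP_1$ averages over them, so $P_1\succeq P_2$. Yet $S_4=0$ almost surely under $\Pb_2$, and not under $\Pb_1$.
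\end{example}

\begin{example}[The constant]
Let $2<p<\infty$ and $\Phi(s)=|s|^p$. Since $\Phi''(0)=0$, the second condition of Proposition \ref{p:loss} fails, so \eqref{eq:two} is negative for some $s_j,c_j$. Adding states with values $-s_j$ and coefficients $0$ makes $f$ centred. Then $\|S_1\|_{p,2}\le\|S_2\|_{p,2}<\|S_2\|_{p,1}$, so $C=1$ is impossible.
\end{example}

\begin{example}[Parity]
On $\{\pm1\}$ with $\xi v=-v$ we have $\Id\succeq Q$. For the odd function $f(v)=v$, the first chain has $|S_n|=n$ and the second has $|S_n|\le1$.
\end{example}

\subsection{Lifted and other nonreversible algorithms}

A lifted Metropolis--Hastings chain lives on $\mathsf X\times\{-1,1\}$ and depends on a switching rate. It is shown in \cite[Section 3.3]{AL} that the smallest admissible rate is best for the order $\succeq$. By Theorem \ref{t:exp} this rate therefore minimises every exponential moment of $S_N$ for functions of $x\in\mathsf X$, and the mean time to reach any subset of $\mathsf X$. By Theorem \ref{t:mom} it also minimises $\max_{k\le n}\|S_k\|_p$, up to the factor $C$, for all $n$ and $p\ge2$ at once.

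The second case of Theorem \ref{t:mom} compares any $\mu$-invariant $P_1$ with $P_2=(P_1+P_1^*)/2$. When $P_1$ is a lifted chain, the $\mathsf X$-component under $P_2$ is the reversible chain from which $P_1$ was built \cite[Section 3.3]{AL}. So lifting preserves the moment and concentration bounds of that chain, up to an absolute constant.

Finally, if $\mathcal E(g,P_1)\ge\kappa\,{\rm var}_\mu(g)$ for all $g$ and some $\kappa\in(0,1]$, we may take $P_2=(1-\kappa)\Id+\kappa\mu$. This gives an $L^p$ counterpart of the comparison with lazy independent sampling used by Le\'on and Perron \cite{LP}.

\section{Continuous time scenario -- general results}\label{s:ct}

For $i\in\{1,2\}$ let $\{Z_t,t\ge0\}$ be under $\Pb_i$ a jointly measurable Markov process with invariant distribution $\mu$. We assume that its semigroup $\{P_{t,i}\}$ is strongly continuous on $L^2(\mu)$, with generator $L_i$ and resolvent $G_{\lambda,i}:=(\lambda\Id-L_i)^{-1}$.

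\begin{itemize}
\item[(\textbf{A1})] Each $QP_{t,i}$ is self-adjoint. The generators have a common core $\mathcal A$ with $Q\mathcal A\subset\mathcal A$, and $\ip{Qg}{L_1g}\le\ip{Qg}{L_2g}$ for all $g\in\mathcal A$.
\end{itemize}

The variance ordering in \cite[Section 4.2]{AL} assumes more. There, every convex combination of $L_1$ and $L_2$ must generate a semigroup that preserves $\mathcal A$, and the corresponding resolvents must be differentiable in the mixing parameter. Neither condition is needed here. Some core condition is necessary, since the generators of reflected and periodic Brownian motion on $[0,1]$ agree on $C_c^\infty(0,1)$ and have different resolvents.

Let $S_t:=\int_0^tf(Z_s)\dd s$, and let $\zeta$ be an independent exponential time of rate $\lambda>0$.

\begin{thm}\label{t:ct}
Assume {\rm(A1)} and let $f\in L^1(\mu)$ be real.
\begin{enumerate}
\item $\lambda G_{\lambda,1}\succeq\lambda G_{\lambda,2}$. In particular, for $f\in L^2(\mu)$, the quantity ${\rm var}_\lambda(f,L_i):=2\ip f{G_{\lambda,i}f}$ is no larger for $i=1$ than for $i=2$ if $f$ is even, and no smaller if $f$ is odd.
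\item If $f$ is even then $\E_1e^{S_\zeta}\le\E_2e^{S_\zeta}$. If $f$ is odd then $\E_1\cos S_\zeta\le\E_2\cos S_\zeta$.
\item If $p\in[2,\infty]$ and $f\in L^p(\mu)$ is even, then $\|S_t\|_{p,1}\le C\sup_{s\le t}\|S_s\|_{p,2}$ for all $t>0$, with $C$ as in Theorem \ref{t:mom}.
\end{enumerate}
\end{thm}

\begin{proof}
Each $QL_i$ is symmetric and each $L_i$ is dissipative. So part 1 is Lemma \ref{l:saddle} with $A_i=\lambda\Id-L_i$.

For part 2 with $f$ even, write $f=W^2-V$ with $W:=(1+f_+)^{1/2}$ and $V:=1+f_-$. Lemma \ref{l:saddle} applies to $A_i=\lambda\Id+V\wedge k-L_i$ for each $k\ge1$. By the Feynman--Kac formula, the inverses converge strongly as $k\to\infty$ to the nonnegative kernels
\[
\tilde G_ig(z):=\int_0^\infty\E_{i,z}\Big[\exp\Big(-\lambda t-\int_0^tV(Z_s)\dd s\Big)g(Z_t)\Big]\dd t.
\]
These therefore satisfy the assumptions of Lemma \ref{l:series}. Expanding $\exp\int_0^tW^2(Z_s)\dd s$ as a power series and using the Markov property (Kac's moment formula) gives
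\[
\E_ie^{S_\zeta}=\lambda\sum_{n\ge1}\ip a{(W\tilde G_iW)^na},\qquad a:=1/W.
\]
The missing term $\|a\|_2^2$ for $n=0$ is finite and does not depend on $i$, so Lemma \ref{l:series} gives the claim. For bounded odd $f$, use Lemma \ref{l:saddle} with $A_i=\lambda\Id-{\rm i}f-L_i$ and $a=1$. General odd $f$ follow by truncation.

For part 3 we may assume $p<\infty$. Both norms are $t$-Lipschitz in $f\in L^p(\mu)$, so we may also assume $f$ bounded. Let $T_1<T_2<\cdots$ be the points of an independent Poisson process of rate $\alpha$. Then $\{Z_{T_k}\}$ is a stationary chain with kernel $\alpha G_{\alpha,i}$. By part 1, Theorem \ref{t:mom} applies to $X_k:=\alpha^{-1}\sum_{l\le k}f(Z_{T_l})$.

Given the path, $X_k-S_{T_k}$ is a compensated Poisson integral stopped at $T_k$. Its second moment is at most $\|f\|_\infty^2k/\alpha^2$, and the same bound holds for $S_{T_k}-S_{k/\alpha}$. Hence, as $\alpha\to\infty$, $X_k-S_{k/\alpha}\to0$ in $L^2$ uniformly in $k\le n:=\lceil\alpha t\rceil$. These differences are uniformly bounded, so the convergence also holds in $L^p$. Let $\alpha\to\infty$ in $\|X_n\|_{p,1}\le C\max_{k\le n}\|X_k\|_{p,2}$.
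\end{proof}

\section{Continuous time scenario -- example}\label{s:zz}

Consider two Zig-Zag processes on $\mathbb R\times\{-1,1\}$ with the same invariant distribution $\mu$, where $\xi(x,v)=(x,-v)$. Their generators are
\[
L_ig=v\,\partial_xg+\kappa_i\,(Qg-g),
\]
and the difference $\kappa_2-\kappa_1$ of the switching intensities is even. Under the smoothness assumptions of \cite[Section 5.3]{AL}, each $QP_{t,i}$ is self-adjoint and $C_c^1$ is a core for both generators. On this core,
\[
\ip{Qg}{(L_2-L_1)g}=\tfrac12\,\mu\big((\kappa_2-\kappa_1)(g-Qg)^2\big).
\]
Thus (A1) holds as soon as $\kappa_1\le\kappa_2$, and the condition $\kappa_2-\kappa_1\in L^2(\mu)$ imposed in \cite[Section 5.4]{AL} is not needed. By Theorem \ref{t:ct}, for any integrable function of $x$, lowering the switching intensity cannot increase an exponential moment of $S_\zeta$. It also preserves all $L^p$ bounds with $p\ge2$, up to the factor $C$. This is a nonasymptotic counterpart of the large deviation analysis of the switching rate in \cite{BNS}.

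\section{Conclusion}

The Dirichlet form criterion that orders variances also orders exponential moments exactly, and all moments of order $p\ge2$ up to an absolute constant. Every pair of algorithms known to satisfy $P_1\succeq P_2$ inherits these comparisons without further work. We have not optimised the constant in Theorem \ref{t:mom}. The value given by the proof is large, and the best value remains to be found. Our results concern averages along stationary paths. They do not compare the speeds at which the law of $Z_n$ approaches $\mu$, and the discussion in \cite[Section 6]{AL} shows that those speeds can rank algorithms differently.

\appendix
\section{Proof of Lemma \ref{l:layers}}\label{a:layers}

Put $\alpha:=2q-1\in(1,3]$ and $\omega(v):=\min\{v^\alpha,v^{-1}\}$, so that $\beta_T(t)=T\omega(t/T)$. Recall that $q-1=1/(p-1)$.

(a) The substitution $v=t/T$ gives
\begin{align*}
\int\beta_T(t)\dd\nu&=\frac{2t}p\int_0^\infty\frac{\omega(v)}{v^2}\dd v=\frac{2t}p\Big(\frac{p-1}2+\frac12\Big)=t,\\
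\int R\beta_T(t)\dd\nu&=\frac{2t^q}p\int_0^\infty\frac{\omega(v)}{v^{q+1}}\dd v=\frac{2t^q}p\Big(p-1+\frac1{q+1}\Big)\le2t^q.
\end{align*}

(b) We have $|u\beta_T'(u)|\le3\beta_T(u)$, so (a) gives $\int R|\beta_T'(u)|\dd\nu\le6u^{q-1}$. Integrate this between $t$ and $t'$.

(c) The measure $\omega''$ has density $\alpha(\alpha-1)v^{\alpha-2}$ on $(0,1)$, an atom of mass $-(\alpha+1)$ at $1$, and density $2v^{-3}$ on $(1,\infty)$. Hence
\[
\int v^{1-q}|\omega''|({\rm d}v)=2\alpha+(\alpha+1)+\frac2{q+1}\le11.
\]
The same substitution gives, as measures in $u$,
\[
\int R\,|\beta_T''|({\rm d}u)\,\nu({\rm d}T)\le\frac{22}p\,u^{q-2}\dd u\le22\,q(q-1)u^{q-2}\dd u.
\]
Now apply Taylor's formula with integral remainder to $\beta_T$ and to $u\mapsto u^q$.

(d) If $t=0$, use $H(a,0)=6pa$ and (a). Let $t>0$. We have $H(a',a')=0$, and $\partial_aH(a,a')$ equals $\log(a/a')$ truncated to $[-6p,6p]$. Write $\ell:=|\log(u/t)|$. Since $|\log(\beta_T(u)/\beta_T(t))|\le3\ell$, the bound in (b) gives
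\[
\int R\,\big|\partial_uH(\beta_T(u),\beta_T(t))\big|\dd\nu\le36p\min\{\ell/p,1\}\,u^{q-1}.
\]
On the other hand,
\[
|u^{q-1}-t^{q-1}|\ge u^{q-1}\big(1-e^{-(q-1)\ell}\big)\ge\tfrac12\min\{\ell/p,1\}\,u^{q-1}.
\]
Integrate between $t$ and $t'$ and use $B(t',t)=q\int_t^{t'}(u^{q-1}-t^{q-1})\dd u$.

(e) We have $T=R^{p-1}$, so $R^{-1}\beta_T(t)\le v^{p-2}\omega(t/T)$ for $R\le v$. Also $\int\omega(t/T)\dd\nu\le\frac2p(\frac1\alpha+1)\le2$. The second integral equals $\frac2pv^{p-1}$.

(f) We may assume $a+a'>0$. Take $s=(a-a')/(2a+2a')$, for which $e^s-1-s\le s^2$. Then
\[
H(a,a')\ge s(a-a')-a's^2\ge\frac{(a-a')^2}{4(a+a')}\ge\frac14(\sqrt a-\sqrt{a'})^2.
\]
This completes the proof.\qed

\end{document}
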